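\documentclass[12pt]{amsart}

\usepackage{fullpage}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}

\newcommand{\uhp}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\SA}{\mathrm{SA}}
\newcommand{\Cf}{\mathcal{C}_{\mathrm{fin}}}
\newcommand{\Co}{\mathcal{C}_{\mathrm{op}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\title{Stable polynomials, contact forms, and finite realizations in product domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

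\begin{document}

\begin{abstract}
A smooth boundary zero of a stable polynomial carries a non-negative form that measures its contact with the torus. We show that this form controls the existence of finite-dimensional transfer function realizations. Our main result is a polynomial in three variables that has Schur--Agler norm one but has no finite-dimensional contractive realization, and is not even an entry of a matrix-valued rational inner function. Thus the realization theorem for rational Schur--Agler functions is true in one and two variables only. We also determine which forms occur for stable polynomials and which occur for finitely realizable functions, and we prove a local-to-global theorem that produces realizations from contact forms.
\end{abstract}
\maketitle

\section{Introduction}

Write $\D^d$ for the unit polydisk in $\C^d$ and $\T^d$ for its distinguished boundary, and call a polynomial \emph{stable} if it does not vanish on $\D^d$. Stable polynomials are the denominators of the rational functions holomorphic on $\D^d$, and much recent work asks how their zeros on $\T^d$ shape those functions; see \cite{BKPS, Ksurvey}. Bickel, Knese, Pascoe and Sola \cite{BKPS2} studied a smooth boundary zero in any number of variables. In half-plane coordinates the zero set is a graph $y+\phi(x)=0$. If $\phi$ is not real, its first non-real homogeneous term $\phi_{2L}$ has even degree and $\Im\phi_{2L}$ is a non-negative form. When this form is positive definite, they compute the ideal of numerators $q$ for which $q/p$ is locally bounded, and the form enters the answer only through its degree. They also ask what restrictions global stability places on these local data, and show that every even degree is possible.

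In this article we show that the form $\Im\phi_{2L}$ holds information that the numerator ideal does not see, and we use it to settle the \emph{finite realization problem} for bounded rational functions. For $f$ holomorphic on $\D^d$, the \emph{Schur--Agler norm} is
\[
\|f\|_{\SA}=\sup\|f(T_1,\dots,T_d)\|,
\]
where the supremum runs over commuting Hilbert space operators with $\|T_j\|<1$. It equals $\|f\|_\infty$ when $d\le 2$ \cite{Ando} and can be larger when $d\geq 3$ \cite{Var}. Agler \cite{Agler} proved that $\|f\|_{\SA}\le 1$ if and only if there are a Hilbert space $\mathcal H=\mathcal H_1\oplus\dots\oplus\mathcal H_d$ and a contraction $V=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$ on $\C\oplus\mathcal H$ with
\begin{equation}\label{tfr}
f(z)=A+B\Delta(z)(I-D\Delta(z))^{-1}C,\qquad \Delta(z)=z_1I_{\mathcal H_1}\oplus\dots\oplus z_dI_{\mathcal H_d}.
\end{equation}
We call \eqref{tfr} a \emph{finite realization} if $\dim\mathcal H<\infty$. A function with a finite realization is rational, and the problem is the converse: \emph{does every rational $f$ with $\|f\|_{\SA}\le1$ have a finite realization?}

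In one variable the answer is yes, by the classical bounded real lemma. It is also known to be yes in each of the following cases.
\begin{itemize}
\item $d=2$. This is due to Kummert \cite{Kummert} for inner functions and to Knese \cite{KKummert} in general.
\item $d$ is arbitrary and $f$ is inner. See Knese \cite{K11}, following Cole and Wermer \cite{CW}, and see \cite{BKV} for matrix-valued functions.
\item $d$ is arbitrary, $f$ is regular on $\overline{\D}^d$, and $\|f\|_{\SA}<1$. This is a theorem of Grinshpan, Kaliuzhnyi-Verbovetskyi, Vinnikov and Woerdeman \cite{GKVW}.
\end{itemize}
To our knowledge the general question has remained open. We answer it in the negative, already for polynomials on the tridisk. Throughout, $\one=(1,\dots,1)$ and $Z=z_1\cdots z_d$.

\begin{theorem}\label{main}
There is a polynomial $f\in\mathbb{Q}[z_1,z_2,z_3]$, of degree at most $8$ in each variable, with the following properties.
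\begin{enumerate}
\item $\|f\|_{\SA}=\|f\|_\infty=1$, and $|f|<1$ on $\overline{\D}^3\setminus\{\one\}$.
\item $f$ has no finite realization.
\item $f$ is not an entry of any matrix-valued rational inner function.
\end{enumerate}
Consequently, every rational function on $\D^d$ with $\|f\|_{\SA}\le 1$ has a finite realization if and only if $d\le2$.
\end{theorem}

Here a matrix-valued rational function is \emph{inner} if it is holomorphic on $\D^d$ and unitary almost everywhere on $\T^d$. Part (3) says that Darlington's lossless embedding theorem \cite{Darl} from network synthesis also fails in three variables.

\begin{remark}\label{embed}
Say that a rational function $f$, holomorphic on $\D^d$, has a \emph{lossless embedding} if there are polynomials $q_1,\dots,q_k$ and a stable polynomial $r$ with
\begin{equation}\label{lossless}
1-|f|^2=\sum_{j=1}^k|q_j/r|^2\quad\text{almost everywhere on }\T^d.
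\end{equation}
The denominator $r$ is allowed to vanish on $\T^d$.

A finite realization gives \eqref{lossless}. Indeed, $E=(I-D\Delta)^{-1}C$ is rational with the stable denominator $\det(I-D\Delta)$, and $V(1,\Delta E)=(f,E)$. Hence $1-|f|^2=\|(I-V^*V)^{1/2}(1,\Delta E)\|^2$ on $\T^d$.

Also, \eqref{lossless} holds exactly when $f$ is an entry of a matrix-valued rational inner function. In one direction we read off the column containing $f$. In the other, let $v=(f,q_1/r,\dots,q_k/r)^t$, enlarging $r$ so that it is a common denominator, and let $\psi=Z^n\bar r/r$ on $\T^d$. For large $n$ both $\psi$ and $\psi v^*$ extend to rational functions with denominator $r$, and
\[
\begin{pmatrix}v&\psi I-v(\psi v^*)\\0&\psi v^*\end{pmatrix}
\]
is inner. $\quad\diamond$
\end{remark}

The obstruction is local. Let $f$ be rational, holomorphic near $\overline{\D}^d$, bounded by $1$ on $\D^d$, and not inner. A \emph{contact point} of $f$ is a point $\zeta\in\T^d$ with $|f(\zeta)|=1$. Writing $\zeta e^{ix}=(\zeta_1e^{ix_1},\dots,\zeta_de^{ix_d})$, we have
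\[
1-|f(\zeta e^{ix})|^2=M(x)+O(|x|^{2L+1})\qquad (x\in\R^d)
\]
for a non-negative form $M\not\equiv0$ of some degree $2L\ge2$. We call $M$ the \emph{contact form} of $f$ at $\zeta$.

This is the form from \cite{BKPS2}. The numerator of $1-z_{d+1}f(z)$ is a stable polynomial in $d+1$ variables. Put $f(\zeta e^{ix})=f(\zeta)e^{i\phi(x)}$ and $z_{d+1}=\overline{f(\zeta)}e^{iy}$. Then its zero set is locally $y+\phi(x)=0$, and $M=2\Im\phi_{2L}$. Using M\"obius instead of exponential coordinates only multiplies the form by a positive constant.

\begin{example}
The stable polynomial $3-z_1-z_2-z_3$, treated in \cite{BKPS2}, comes from $f=1/(3-z_1-z_2)$. The only contact point is $(1,1)$, and on $\T^2$
\[
1-|f|^2=\frac{|1-z_1|^2+|1-z_2|^2+|2-z_1-z_2|^2}{|3-z_1-z_2|^2}.
\]
This is a lossless embedding, and it displays the contact form as a sum of squares: $M=x_1^2+x_2^2+(x_1+x_2)^2$. $\quad\diamond$
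\end{example}

The same thing happens for every lossless embedding, however singular the denominator $r$ may be.

\begin{prop}\label{obstruction}
If $f$ has a lossless embedding, then each contact form of $f$ is a sum of squares of real forms.
\end{prop}

By contrast, stability alone puts no restriction on $\Im\phi_{2L}$ beyond its sign.

\begin{prop}\label{occur}
Let $M\not\equiv0$ be a non-negative form of positive degree on $\R^d$. There is a polynomial $f$ with $\|f\|_\infty=1$ whose only contact point is $\one$ and whose contact form is a positive multiple of $M$. One can choose such an $f$ with a finite realization if and only if $M$ is a sum of squares.
\end{prop}

So it is easy to find polynomials with $\|f\|_\infty=1$ and no lossless embedding. The real difficulty in Theorem \ref{main} is to prove $\|f\|_{\SA}\le1$ for one of them, since this operator inequality is sharp and cannot come from a finite sum of squares identity. Our way around this is to let the Gram matrix of $M$ vary holomorphically.

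Let $\w(u)$ be the column of all monomials of degree $L$ in $u=(u_1,\dots,u_d)$. A real form $M$ of degree $2L$ is a sum of squares exactly when $M=\w^tG\w$ for a real positive semidefinite matrix $G$. We call $M$ a \emph{strict} sum of squares if $G$ can be taken positive definite. For $d\ge 2$, an \emph{accretive Gram function} for $M$ is a bounded holomorphic matrix function $K$ on $\{\Re u_1>0,\ \Re u_2>0\}$ such that, for some $c>0$,
\begin{equation}\label{gram}
\Re K:=\tfrac12(K+K^*)\ge cI\qquad\text{and}\qquad M(u)=\w(u)^tK(u_1,u_2)\w(u)
\end{equation}
for all $u\in\C^d$ with $\Re u_1,\Re u_2>0$. Because $K$ depends on only two variables, And\^o's theorem applies to it. The next result is the heart of the paper.

\begin{theorem}\label{ternary}
Let $M$ be any positive definite form in three variables. For all sufficiently small $\delta>0$, the form
\[
M_\delta(u)=M\big(\delta(u_1-u_2),\,u_1+u_2,\,u_3\big)
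\]
has an accretive Gram function.
\end{theorem}

The last theorem is a partial converse to Proposition \ref{obstruction}. It shows that, up to a monomial factor, global conclusions can be drawn from the contact forms alone.

\begin{theorem}\label{localglobal}
Let $f\in\C[z_1,\dots,z_d]$ have $\|f\|_\infty=1$ and finitely many contact points.
\begin{enumerate}
\item[(a)] If every contact form is a strict sum of squares, then $f$ has a lossless embedding, and $Z^Nf$ has a finite realization for all large $N$.
\item[(b)] If every contact form has an accretive Gram function, then $\|Z^Nf\|_{\SA}=1$ for all large $N$.
\end{enumerate}
\end{theorem}

In particular, counterexamples are plentiful. Suppose $M$ is a positive definite ternary form that is not a sum of squares, and $\delta$ is small. Then \emph{every} polynomial with $\|f\|_\infty=1$ whose only contact point has the form $M_\delta$ becomes a counterexample after multiplication by a large power of $Z$. On the other hand, Hilbert's theorem \cite{Hilbert} shows that a positive definite form is a strict sum of squares if $d\le2$, if $2L=2$, or if $(d,2L)=(3,4)$. So among positive definite contact forms in three variables, degree six is the lowest at which this can happen. Our example has a contact form of degree six. We do not determine all contact forms of functions with $\|f\|_{\SA}=1$, and part (a) does not cover the boundary of the cone of sums of squares.

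Several ingredients come from earlier work. Rudin \cite{Rudin} used Hilbert's forms to produce non-negative trigonometric polynomials that are not sums of squares. The proof of Proposition \ref{obstruction} uses the hyperbolicity of the lowest homogeneous term of a stable polynomial \cite{ABG}, in the same way as the proofs in \cite{K15, BKPS} that bounded rational functions have non-tangential limits. The idea of multiplying by a monomial to reach the Schur--Agler class appears in \cite{GKW, K11}. Theorem \ref{localglobal}, but not Theorem \ref{main}, relies on a local-global principle of Scheiderer \cite{Sch}.

In Section \ref{secex} we write down the counterexample and deduce Theorem \ref{main}. Section \ref{secI} contains the proofs of Proposition \ref{obstruction} and Theorem \ref{ternary}, which use no operator theory. In Section \ref{secII} we prove the operator inequalities, and with them Proposition \ref{occur} and Theorem \ref{localglobal}.

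\section{An explicit example}\label{secex}

An accretive Gram function leads directly to a polynomial of Schur--Agler norm one. For a form $M$ of degree $2L$ and a number $\Lambda>0$, put
\begin{equation}\label{qdef}
n=(L+1)\one,\qquad u=\one-z,\qquad
q(z)=(-1)^L\Big(M(u)-\Lambda\sum_{|\beta|=L+1}z^{n-\beta}u^{2\beta}\Big).
\end{equation}
At $z=e^{ix}$ we have $u_j=-ix_j+O(x_j^2)$, and therefore
\begin{equation}\label{qlead}
\overline{z^n}\,q(z)=M(x)+O(|x|^{2L+1}).
\end{equation}

\begin{prop}\label{explicit}
Suppose $M$ has an accretive Gram function. If $\Lambda$ is large enough, and then $\epsilon>0$ is small enough, the polynomial $f=z^n-\epsilon q$ has $\|f\|_{\SA}=1$ and satisfies $|f|<1$ on $\overline{\D}^d\setminus\{\one\}$. Its contact form at $\one$ is $2\epsilon M$.
\end{prop}

The proof is in Section \ref{secII}.

\begin{example}\label{motzkin}
Motzkin's form $v_1^4v_2^2+v_1^2v_2^4+v_3^6-3v_1^2v_2^2v_3^2$ is non-negative and is not a sum of squares \cite{Motzkin}. The sums of squares of a given degree form a closed cone. Hence for small $\eta>0$ the positive definite form
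\[
M(v)=v_1^4v_2^2+v_1^2v_2^4+v_3^6-3v_1^2v_2^2v_3^2+\eta(v_1^6+v_2^6+v_3^6)
\]
is not a sum of squares either. Applied to $M_\delta$, Proposition \ref{explicit} gives
\begin{multline*}
f(z)=z_1^4z_2^4z_3^4+\epsilon\, M\big(\delta(z_2-z_1),\,2-z_1-z_2,\,1-z_3\big)\\
-\epsilon\Lambda\sum_{|\beta|=4}\ \prod_{j=1}^3z_j^{4-\beta_j}(1-z_j)^{2\beta_j}.
\end{multline*}
The parameters are chosen in the order $\eta,\delta,\Lambda,\epsilon$, and all four can be rational. The degree of $f$ in each variable is at most $8$. $\quad\diamond$
\end{example}

\begin{proof}[Proof of Theorem \ref{main}]
Take $f$ from Example \ref{motzkin}. Theorem \ref{ternary} and Proposition \ref{explicit} give (1), and show that the contact form of $f$ at $\one$ is $2\epsilon M_\delta$. This is not a sum of squares, because $M_\delta$ comes from $M$ by an invertible real linear substitution. By Proposition \ref{obstruction}, $f$ has no lossless embedding, so (2) and (3) follow from Remark \ref{embed}.

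For $d>3$ we regard $f$ as a function of $d$ variables. A finite realization would restrict to one on $\D^3\times\{0\}$, so none exists. The case $d\le2$ is covered by \cite{KKummert}.
\end{proof}

The obstruction depends only on $|f|$ on $\T^3$, so it persists when $f$ is multiplied by any rational inner function. The example also shows that the state dimension in the theorem of \cite{GKVW} cannot be bounded in terms of the degree.

\begin{corollary}
Let $f$ be as in Theorem \ref{main}. For $0<\rho<1$, let $m(\rho)$ be the least value of $\dim\mathcal H$ in a finite realization of $\rho f$. Then $m(\rho)\to\infty$ as $\rho\to1$.
\end{corollary}

\begin{proof}
Otherwise there is a sequence $\rho_k\to1$ with realizations on one fixed finite-dimensional space $\mathcal H_1\oplus\mathcal H_2\oplus\mathcal H_3$. A subsequence of the corresponding contractions $V$ converges, and by \eqref{tfr} the limit realizes $f$.
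\end{proof}

\section{Proofs, part I: contact forms and Gram functions}\label{secI}

\begin{proof}[Proof of Proposition \ref{obstruction}]
By \eqref{lossless} and continuity,
\begin{equation}\label{cleared}
|r|^2(1-|f|^2)=\sum_j|q_j|^2\quad\text{on }\T^d.
\end{equation}
Fix a contact point $\zeta$ with contact form $M$ of degree $2L$. Let $P$ be the lowest homogeneous term of $x\mapsto r(\zeta e^{ix})$, and let $m\geq 0$ be its degree. Denote the upper half-plane by $\uhp$. The functions $s^{-m}r(\zeta e^{isx})$, $s>0$, have no zeros in $\uhp^d$ and converge locally uniformly to $P$ as $s\to0$. By Hurwitz's theorem, $P$ has no zeros in $\uhp^d$, and by homogeneity it has none in $-\uhp^d$. Thus $P(\one)\ne0$, and for real $x$ the polynomial $\tau\mapsto P(x+\tau\one)$ has only real roots.

There is no cancellation among the lowest terms on the right of \eqref{cleared}. So each $q_j(\zeta e^{ix})$ vanishes to order at least $m+L$, and its homogeneous term $Q_j$ of degree $m+L$ satisfies
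\[
|P|^2M=\sum_j|Q_j|^2\quad\text{on }\R^d.
\]
Write $x=x'+\tau\one$ with $x'_d=0$. As a polynomial in $\tau$, $P$ has the constant leading coefficient $P(\one)$. We may therefore divide $Q_j$ by $P$, with quotient and remainder that are polynomials in $(x',\tau)$. For each real $x'$, all roots of $P$ in $\tau$ are real. The inequality $|Q_j|^2\le M|P|^2$ forces $Q_j$ to vanish at these roots with at least the same multiplicities. Hence the remainder is zero for all real $x'$, and so it is identically zero.

Thus each $Q_j/P$ is a complex form of degree $L$, and $M=\sum_j|Q_j/P|^2$ on $\R^d$. Splitting into real and imaginary parts finishes the proof.
\end{proof}

We turn to Theorem \ref{ternary}. The plan is to find Gram matrices that depend rationally on the ratio $\lambda=v_1/v_2$ and are positive for real $\lambda$, and then to cancel their poles. The cancellation uses a function with very small imaginary part on the slit plane
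\[
\Omega_\delta=\C\setminus\{\lambda\in\R:|\lambda|\ge\delta\}.
\]

\begin{lemma}\label{switch}
Let $m\in\mathbb N$ and $\eta>0$. For all sufficiently small $\delta>0$ there is a bounded holomorphic function $\sigma$ on $\Omega_\delta$ with $|\Im\sigma|\le\eta$, such that $1-\sigma$ vanishes to order at least $m$ at $i$ and $1+\sigma$ vanishes to order at least $m$ at $-i$.
\end{lemma}

\begin{proof}
The map $\lambda=i\delta\sinh\tau$ takes the strip $|\Im\tau|<\pi/2$ conformally onto $\Omega_\delta$. It sends $\pm a$ to $\pm i$, where $\sinh a=1/\delta$. Note that $a\to\infty$ as $\delta\to0$. Let
\[
\Sigma(\xi)=c_m\int_0^\xi(1-s^2)^me^{-s^2}\,ds,
\]
with $c_m>0$ chosen so that $\Sigma(1)=1$. This entire function is odd and real on $\R$, and $1\mp\Sigma$ vanishes to order $m+1$ at $\pm1$. Both $\Sigma$ and $\Sigma'$ are bounded on $|\Im\xi|\le1$. For $a\ge\pi/2$, set $\sigma(\lambda)=\Sigma(\tau/a)$. Then $\sigma$ is bounded, has the required behavior at $\pm i$, and satisfies
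\[
|\Im\sigma|\le\frac{\pi}{2a}\sup_{|\Im\xi|\le1}|\Sigma'(\xi)|.
\]
The right side is at most $\eta$ when $\delta$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ternary}]
Let $2L$ be the degree of $M$. Fix a linear map $\Gamma$ from real ternary forms of degree $2L$ to real symmetric matrices such that $\w^t\Gamma(F)\w=F$ for all $F$. Choose $\epsilon>0$ so that $M-2\epsilon\,\w^t\w\ge0$ on $\R^3$.

\smallskip
\emph{Step 1: Gram matrices on a pencil of planes.}
For $\theta\in\R/\pi\mathbb Z$ let
\[
\Pi_\theta=\{(\rho\sin\theta,\rho\cos\theta,s):\rho,s\in\R\}.
\]
We claim that there is a real symmetric matrix $R(\theta)$, whose entries are trigonometric polynomials in $2\theta$, such that
\begin{equation}\label{pencil}
R(\theta)\ge\epsilon I\qquad\text{and}\qquad\w^tR(\theta)\w=M\ \text{ on }\Pi_\theta.
\end{equation}
Let $\mathrm{pr}_\theta$ be the orthogonal projection of $\R^3$ onto $\Pi_\theta$. Its entries are trigonometric polynomials in $2\theta$. For a real symmetric matrix $G$, define the error form
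\[
E(\theta,G)=(M-\w^tG\w)\circ\mathrm{pr}_\theta.
\]
It is jointly continuous and is affine in $G$.

A non-negative binary form is a sum of squares. Applying this to the restriction of $M-2\epsilon\,\w^t\w$ to $\Pi_{\theta_0}$, we find for each $\theta_0$ a matrix $G\ge2\epsilon I$ with $E(\theta_0,G)=0$. The same $G$ satisfies $\|\Gamma(E(\theta,G))\|<\epsilon$ for $\theta$ near $\theta_0$. A finite partition of unity now gives a continuous function $G(\theta)\ge2\epsilon I$ with $\|\Gamma(E(\theta,G(\theta)))\|<\epsilon$ for all $\theta$. Replacing $G(\theta)$ by a Fej\'er mean of high order keeps both inequalities and makes it a trigonometric polynomial in $2\theta$. Then
\[
R(\theta)=G(\theta)+\Gamma\big(E(\theta,G(\theta))\big)
\]
satisfies \eqref{pencil}.

\smallskip
\emph{Step 2: Separating the poles.}
On $\Pi_\theta$ we have $\lambda=v_1/v_2=\tan\theta$, and $e^{2i\theta}=(1+i\lambda)/(1-i\lambda)$. From now on we view $R$ as a rational function of $\lambda$ and write
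\[
R=R_0+R_++R_-,\qquad R_\pm(\lambda)=\sum_{k=1}^mR_{\pm k}\Big(\frac{1+i\lambda}{1-i\lambda}\Big)^{\pm k},\qquad R_{-k}=\overline{R_k},
\]
with constant symmetric matrices $R_k$. On the Riemann sphere, the only possible pole of $R_+$ is $-i$ and the only possible pole of $R_-$ is $i$. By \eqref{pencil},
\begin{equation}\label{Rid}
\w(v)^tR(v_1/v_2)\w(v)=M(v)
\end{equation}
for real $v$ with $v_2\neq0$, and hence as an identity of rational functions.

Put $M_\pm(v)=\w(v)^tR_\pm(v_1/v_2)\w(v)$. The denominator of $M_+$ is a power of $v_2-iv_1$. By \eqref{Rid}, $M_+=M-\w^tR_0\w-M_-$, so its denominator is also a power of $v_2+iv_1$. Therefore $M_+$ is a polynomial. It is homogeneous of degree $2L$, and $M_-$ is the form with the conjugate coefficients. So $F=-i(M_+-M_-)$ is a real form, and we may define
\[
S(\lambda)=-i\big(R_+(\lambda)-R_-(\lambda)\big)-\Gamma(F).
\]
The matrix $S$ is real symmetric on $\R\cup\{\infty\}$, where it satisfies a bound $\|S\|\le C_0$. By construction,
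\begin{equation}\label{Sid}
\w(v)^tS(v_1/v_2)\w(v)=0.
\end{equation}

\smallskip
\emph{Step 3: Cancelling the poles.}
Choose $\eta>0$ with $C_0\eta\le\epsilon/2$. For small $\delta$ take $\sigma$ from Lemma \ref{switch}, and set
\[
K_0=R+i\sigma S=R_0+(1+\sigma)R_++(1-\sigma)R_--i\sigma\,\Gamma(F).
\]
The factors $1\pm\sigma$ remove the poles of $R_\pm$, so $K_0$ is bounded and holomorphic on $\Omega_\delta$. By \eqref{Rid} and \eqref{Sid},
\[
\w(v)^tK_0(v_1/v_2)\w(v)=M(v)\qquad\text{whenever }v_1/v_2\in\Omega_\delta.
\]
Every boundary point $\lambda_0$ of $\Omega_\delta$ in the Riemann sphere lies in $\R\cup\{\infty\}$. There $R$ and $S$ are continuous and real symmetric. As $\lambda\to\lambda_0$ within $\Omega_\delta$,
\[
\Re K_0(\lambda)=R(\lambda_0)-\Im\sigma(\lambda)\,S(\lambda_0)+o(1)\ge\big(\tfrac{\epsilon}{2}-o(1)\big)I.
\]
The minimum principle, applied to the harmonic functions $\ip{\Re K_0\,\xi}{\xi}$, gives $\Re K_0\ge\frac\epsilon2I$ on $\Omega_\delta$.

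\smallskip
\emph{Step 4: Changing coordinates.}
Let $v=(\delta(u_1-u_2),u_1+u_2,u_3)$ and suppose $\Re u_1,\Re u_2>0$. Then $v_2\ne0$. Moreover $v_1/v_2\in\Omega_\delta$. Indeed, $v_1/v_2=\delta s$ means $(s-1)u_1+(s+1)u_2=0$, and taking real parts shows that this is impossible for real $s$ with $|s|\ge1$. The substitution $u\mapsto v$ is real and invertible, so $\w(v)=B\w(u)$ for a real invertible matrix $B$. Then
\[
K(u_1,u_2)=B^tK_0\Big(\delta\,\frac{u_1-u_2}{u_1+u_2}\Big)B
\]
is an accretive Gram function for $M_\delta$.
\end{proof}

\section{Proofs, part II: operator inequalities and realizations}\label{secII}

In this section $T=(T_1,\dots,T_d)$ is a tuple of commuting operators with $\|T_j\|<1$ on a Hilbert space, $h$ is a vector in that space, and $U_j=I-T_j$. Constants, including those implicit in $O(\cdot)$, never depend on $T$ or $h$. For a polynomial $g$ we write $\|g\|_1$ for the sum of the moduli of its coefficients, so that $\|g(T)\|\le\|g\|_1$.

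\begin{lemma}\label{garding}
Suppose $M$ has an accretive Gram function $K$, with $c$ as in \eqref{gram}. Let $n$ and $q$ be as in \eqref{qdef}, and put
\[
b^2=\|h\|^2-\|T^nh\|^2,\qquad X^2=\sum_{|\alpha|=L}\|U^\alpha h\|^2.
\]
For every sufficiently large $\Lambda$ there is a constant $C_2$ such that
\[
\Re\ip{q(T)h}{T^nh}\ge\frac c2X^2-C_2b^2.
\]
\end{lemma}

\begin{proof}
Let $Y^2=\sum_{|\beta|=L+1}\|U^\beta h\|^2$. For a multi-index $\alpha\le n$, the operator $Q=I-(T^\alpha)^*T^\alpha$ satisfies $0\le Q\le I$. Hence
\[
\|T^{n-\alpha}h-(T^\alpha)^*T^nh\|^2=\|QT^{n-\alpha}h\|^2\le\ip{QT^{n-\alpha}h}{T^{n-\alpha}h}=\|T^{n-\alpha}h\|^2-\|T^nh\|^2\le b^2.
\]
For a polynomial $g$ of multidegree at most $n$, let $\tilde g(z)=z^n\overline{g(1/\bar z)}$ be its reflection. Summing the last estimate over the monomials of $g$ gives
\begin{equation}\label{reflect}
\|g(T)^*T^nh-\tilde g(T)h\|\le\|g\|_1\,b.
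\end{equation}

Next consider the operator matrix $\mathbf K=K(U_1,U_2)$. Write $T_j=\rho S_j$ for $j=1,2$, with $\rho<1$ and $\|S_j\|\le1$. By And\^o's theorem \cite{Ando}, $(S_1,S_2)$ dilates to a pair of commuting unitaries $(W_1,W_2)$. Then $\mathbf K$ is a compression of $K(I-\rho W_1,I-\rho W_2)$, and the spectral theorem gives
\[
\|\mathbf K\|\le\sup\|K\|\qquad\text{and}\qquad\Re\mathbf K\ge cI.
\]
Let $\mathbf h=(U^\alpha h)_{|\alpha|=L}$, so that $\|\mathbf h\|=X$. By \eqref{gram}, $M(U)h=\sum_{|\alpha|=L}U^\alpha(\mathbf K\mathbf h)_\alpha$.

For $|\alpha|=L$, the reflection of $u^\alpha$ is $(-1)^Lz^{n-\alpha}u^\alpha$. The polynomial $z^{n-\alpha}-1$ lies in the ideal generated by $u_1,\dots,u_d$, so $\|T^{n-\alpha}U^\alpha h-U^\alpha h\|=O(Y)$. Together with \eqref{reflect}, this gives
\[
\|(-1)^L(U^\alpha)^*T^nh-U^\alpha h\|=O(Y+b).
\]
It follows that
\[
(-1)^L\ip{M(U)h}{T^nh}=\sum_{|\alpha|=L}\ip{(\mathbf K\mathbf h)_\alpha}{(-1)^L(U^\alpha)^*T^nh}=\ip{\mathbf K\mathbf h}{\mathbf h}+O\big(X(Y+b)\big).
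\]
For $|\beta|=L+1$, the reflection of $g_\beta=(-1)^{L+1}z^{n-\beta}u^\beta$ is $u^\beta$. So \eqref{reflect} also gives
\[
\ip{g_\beta(T)U^\beta h}{T^nh}=\ip{U^\beta h}{g_\beta(T)^*T^nh}=\|U^\beta h\|^2+O(Yb).
\]
Since $q=(-1)^LM(u)+\Lambda\sum_\beta g_\beta u^\beta$, there is a constant $C_1$, independent of $\Lambda$, with
\[
\Re\ip{q(T)h}{T^nh}\ge cX^2+\Lambda Y^2-C_1X(Y+b)-C_1\Lambda Yb.
\]
Finally,
\[
C_1X(Y+b)\le\frac c2X^2+\frac{C_1^2}{c}(Y^2+b^2),\qquad C_1\Lambda Yb\le\frac\Lambda2Y^2+\frac{C_1^2\Lambda}{2}b^2.
\]
The lemma follows for every $\Lambda\ge2C_1^2/c$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{explicit}]
Fix $\Lambda$ as in Lemma \ref{garding}. The polynomial $q$ lies in the ideal generated by the $u^\alpha$ with $|\alpha|=L$, so $\|q(T)h\|\le C_3X$. For small $\epsilon$,
\begin{align*}
\|h\|^2-\|f(T)h\|^2&=b^2+2\epsilon\,\Re\ip{q(T)h}{T^nh}-\epsilon^2\|q(T)h\|^2\\
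&\ge(1-2\epsilon C_2)b^2+(\epsilon c-\epsilon^2C_3^2)X^2\ \ge\ \frac{\epsilon c}{2}X^2.
\end{align*}
Thus $\|f\|_{\SA}\le1$, and equality holds because $f(\one)=1$. Taking scalar tuples $T$ gives
\[
1-|f(z)|^2\ge\frac{\epsilon c}{2}\sum_{j=1}^d|1-z_j|^{2L}
\]
on $\D^d$, and by continuity on $\overline{\D}^d$. The contact form is read off from \eqref{qlead}.
\end{proof}

This completes the proof of Theorem \ref{main}. For the remaining results it is convenient to treat finite realizations and operator inequalities together. A \emph{Hermitian polynomial} is a real-valued function $H(z)=\sum a_{\alpha\beta}z^\alpha\bar z^\beta$ on $\C^d$, the sum being finite. We use two convex cones of Hermitian polynomials.
\begin{itemize}
\item $\Cf$ consists of the finite sums of terms $|g|^2$ and $(1-|z_j|^2)|g|^2$, with $g\in\C[z_1,\dots,z_d]$.
\item $\Co$ consists of those $H$ with $\sum a_{\alpha\beta}\ip{T^\alpha h}{T^\beta h}\ge0$ for all $T$ and $h$.
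\end{itemize}
We have $\Cf\subset\Co$, both cones are closed under multiplication by $|g|^2$, and their elements are non-negative on $\overline{\D}^d$.

For a polynomial $F$, the condition $1-|F|^2\in\Co$ says that $\|F\|_{\SA}\le1$. If $1-|F|^2\in\Cf$, then $F$ has a finite realization by the standard lurking isometry argument. Namely, write
\[
1-|F|^2=\|g\|^2+\sum_j(1-|z_j|^2)\|E_j\|^2
\]
with polynomial columns $g$ and $E_j$, and put $E=E_1\oplus\dots\oplus E_d$. Polarizing this identity shows that $(1,\Delta(z)E(z))\mapsto(F(z),E(z))$ defines a contraction on the span of the vectors on the left. Extend it by zero to a contraction $V$. Solving for $E$ then yields \eqref{tfr}.

The next lemma converts an identity on the torus into membership in either cone.

\begin{lemma}\label{eventual}
Let $\mathcal C$ be $\Cf$ or $\Co$, and let $f$ be a polynomial. Suppose that
\[
1-|f|^2=H+|\pi(Z)|^2\quad\text{on }\T^d,
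\]
where $H\in\mathcal C$ and $\pi$ is a non-zero polynomial in one variable with all its zeros on $\T$. Then $1-|Z^Nf|^2\in\mathcal C$ for all large $N$.
\end{lemma}

\begin{proof}
Write $H_1\preceq H_2$ if $H_2-H_1\in\mathcal C$, and put $\ell_k=1-|Z|^{2k}$. We use two facts. First, $|z^\beta|^2\preceq|z^\alpha|^2$ when $\alpha\le\beta$, by telescoping. Second, Lagrange's identity shows that for $G\in\mathcal C$, scalars $c_i$ and polynomials $g_i$,
\begin{equation}\label{CS}
\Big|\sum_ic_ig_i\Big|^2G\preceq\Big(\sum_i|c_i|\Big)\sum_i|c_i|\,|g_i|^2G.
\end{equation}

\smallskip
\emph{Step 1: Leaving the torus.}
Consider a Hermitian polynomial that vanishes on $\T^d$. Each of its monomials can be written as $z^\alpha\bar z^\beta|z^\gamma|^2$, where $\alpha$ and $\beta$ have disjoint supports, and the functions $z^\alpha\bar z^\beta$ of this kind are linearly independent on $\T^d$. So the polynomial is a real linear combination of terms $\Re(\omega z^\alpha\bar z^\beta)(1-|z^\gamma|^2)$ with $|\omega|=1$. For large $m$,
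\[
\pm2\Re(\omega z^\alpha\bar z^\beta)(1-|z^\gamma|^2)\preceq(|z^\alpha|^2+|z^\beta|^2)(1-|z^\gamma|^2)\preceq2\ell_m.
\]
Apply this to $1-|f|^2-H-|\pi(Z)|^2$, and let $s=\deg\pi$. We obtain $C_0\ge1$ and $m>s$ with
\begin{equation}\label{weak}
1-|f|^2\succeq|\pi(Z)|^2-C_0\ell_m.
\end{equation}

\smallskip
\emph{Step 2: Polynomial growth of $\ell_k$.}
Divide in one variable to get $Z^j=a_j(Z)\pi(Z)+r_j(Z)$ with $\deg r_j<s$. Since the zeros of $\pi$ lie on $\T$, the Laurent coefficients of $1/\pi$ at infinity are $O(j^{s-1})$. Hence $\|a_j\|_1$ and $\|r_j\|_1$ are $O((1+j)^s)$. We have $|Z^i|^2\ell_1\preceq1$ for all $i$, and $|Z^i|^2\ell_1\preceq\ell_m$ for $i<m$. By \eqref{CS},
\[
|Z^j|^2\ell_1\preceq2|a_j(Z)\pi(Z)|^2\ell_1+2|r_j(Z)|^2\ell_1\preceq2\|a_j\|_1^2\,|\pi(Z)|^2+2\|r_j\|_1^2\,\ell_m.
\]
Summing over $0\le j<k$ gives
\begin{equation}\label{growth}
\ell_k\preceq C_1k^{2s+1}\big(|\pi(Z)|^2+\ell_m\big)\qquad(k\ge1).
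\end{equation}

\smallskip
\emph{Step 3: Geometric averaging.}
Let $N\ge Jm$ and $\Phi=1-|Z^Nf|^2$. For $0\le j\le J$,
\[
\Phi\succeq1-|Z^{jm}f|^2=\ell_{jm}+|Z^{jm}|^2(1-|f|^2).
\]
Since $|Z^{jm}|^2\ell_m=\ell_{(j+1)m}-\ell_{jm}$, inequality \eqref{weak} yields
\[
\Phi\succeq|\pi(Z)|^2-C_0\ell_m\qquad\text{and}\qquad \Phi\succeq(C_0+1)\ell_{jm}-C_0\ell_{(j+1)m}\quad(1\le j\le J).
\]
Put $\rho=C_0/(C_0+1)$. Multiply the $j$th inequality of the second family by $\rho^{j-1}$, and add all of these to the first inequality. The sum telescopes:
\[
\Big(1+\sum_{j=1}^J\rho^{j-1}\Big)\Phi\succeq|\pi(Z)|^2+\ell_m-C_0\rho^{J-1}\ell_{(J+1)m}.
\]
By \eqref{growth}, the right side lies in $\mathcal C$ once $C_0C_1\rho^{J-1}((J+1)m)^{2s+1}\le1$. This holds for large $J$.
\end{proof}

Below, a \emph{sum of squares on $\T^d$} is the restriction to $\T^d$ of a finite sum $\sum|g_j|^2$ with polynomials $g_j$. The square of a real trigonometric polynomial is one, as we see by multiplying by a power of $Z$.

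\begin{proof}[Proof of Proposition \ref{occur}]
Let $2L$ be the degree of $M$. For $z=e^{ix}\in\T^d$, define the trigonometric polynomial
\[
t=M(\sin x_1,\dots,\sin x_d)+\sum_{j=1}^d|1-z_j|^{2L+2}+|1-Z|^{2L+2}.
\]
It is positive except at $\one$, where $t=M(x)+O(|x|^{2L+1})$. Choose $\epsilon>0$ with $\epsilon t\le1$, and then $k$ so large that $f=Z^k(1-\epsilon t)$ is a polynomial. On $\T^d$,
\[
1-|f|^2=\epsilon t+\epsilon t(1-\epsilon t).
\]
So $\|f\|_\infty=1$, the only contact point is $\one$, and the contact form is $2\epsilon M$.

Suppose $M$ is a sum of squares. Then $t$ and $t-|1-Z|^{2L+2}$ are sums of squares on $\T^d$. By \eqref{CS} with $G=1$, so is $\|g\|_1^2-|g|^2$ for every polynomial $g$, and hence so is $1-\epsilon t$ for small $\epsilon$. Lemma \ref{eventual} now applies with $\mathcal C=\Cf$ and $\pi(Z)=\sqrt\epsilon\,(1-Z)^{L+1}$. It gives a finite realization of $Z^Nf$, which has the same contact point and contact form as $f$. The converse follows from Remark \ref{embed} and Proposition \ref{obstruction}.
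\end{proof}

For Theorem \ref{localglobal} we need the following case of Scheiderer's local-global principle \cite[Corollary 3.17]{Sch}. \emph{Let $t\ge0$ be a trigonometric polynomial with finitely many zeros on $\T^d$. If the Taylor series of $t(\zeta e^{ix})$ is a sum of squares in $\R[[x_1,\dots,x_d]]$ at each zero $\zeta$, then $t$ is a sum of squares on $\T^d$.}

\begin{lemma}\label{strict}
Let $t\ge0$ be a trigonometric polynomial with finitely many zeros on $\T^d$, and suppose that its lowest homogeneous term at each zero is a strict sum of squares. Then $t-|\pi(Z)|^2$ is a sum of squares on $\T^d$ for some non-zero $\pi$ with all its zeros on $\T$.
\end{lemma}

\begin{proof}
Let $\zeta^1,\dots,\zeta^k$ be the zeros of $t$, with orders $2L_1,\dots,2L_k$, and put
\[
\pi(\lambda)=\epsilon\prod_{i=1}^k\big(\lambda-Z(\zeta^i)\big)^{L_i+1}.
\]
The lowest terms of $t$ are positive definite. So for small $\epsilon>0$, the function $t_1=t-|\pi(Z)|^2$ is non-negative and has the same zeros and lowest terms as $t$. Near each zero we can write $t_1=\w^t(G+E(x))\w$, where $G$ is positive definite and $E$ is a real analytic symmetric matrix with $E(0)=0$. The matrix $G+E$ has an analytic square root near $0$, so $t_1$ is a sum of squares of power series. Scheiderer's theorem finishes the proof.
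\end{proof}

\begin{proof}[Proof of Theorem \ref{localglobal}]
Let $t=1-|f|^2$ on $\T^d$. In case (a), Lemma \ref{strict} shows that $t$ is a sum of squares on $\T^d$, which is \eqref{lossless} with $r=1$. It also verifies the hypothesis of Lemma \ref{eventual} for $\mathcal C=\Cf$. This proves (a).

For (b), let $\zeta^1,\dots,\zeta^k$ be the contact points. Let $M_i$ be the contact form at $\zeta^i$, let $2L_i$ be its degree, and let $\w_i$ be the column of monomials of degree $L_i$. Subtracting a small multiple of the identity from a Gram function shows that $M_i-c_i\w_i^t\w_i$ still has an accretive Gram function for some $c_i>0$. For this form, Lemma \ref{garding} says that
\[
\Re(q\,\overline{z^n})+C_2(1-|z^n|^2)\in\Co.
\]
Using \eqref{qlead} and rotating the variables, we obtain $H_i\in\Co$ with
\[
H_i(\zeta^ie^{ix})=M_i(x)-c_i\w_i(x)^t\w_i(x)+O(|x|^{2L_i+1}).
\]
Since $H_i\ge0$ on $\T^d$, each $M_i$ is positive definite.

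We now localize the $H_i$. Choose polynomials $\kappa_i$ such that $\kappa_i(\zeta^i)=1$ and $\kappa_i$ vanishes to order at least $L_j+1$ at $\zeta^j$ for $j\ne i$. The lowest term of $t-|\kappa_i|^2H_i$ at $\zeta^i$ is $c_i\w_i^t\w_i$. So there are disjoint open neighborhoods $V_i\subset\T^d$ of the $\zeta^i$, and constants $0<c_0\le1$ and $C_0$, with
\[
t-|\kappa_i|^2H_i\ge c_0t\ \text{ on }V_i,\qquad|\kappa_i|^2H_i\le C_0t\ \text{ on }\T^d\setminus V_i.
\]
The peak function $P_i(z)=\prod_j\frac12(1+\overline{\zeta^i_j}z_j)$ has $P_i(\zeta^i)=1$ and $|P_i|\le1$ on $\T^d$. Also $|P_i|\le\rho$ on $\T^d\setminus V_i$ for some $\rho<1$. For $\nu\in\mathbb N$ put
\[
H=\sum_{i=1}^k|\kappa_iP_i^\nu|^2H_i\in\Co.
\]
Each point of $\T^d$ lies in at most one $V_i$, so $t-H\ge(c_0-kC_0\rho^{2\nu})\,t$ on $\T^d$. For large $\nu$, the function $t-H$ is therefore non-negative and vanishes only at the points $\zeta^i$. Its lowest term at $\zeta^i$ is the strict sum of squares $c_i\w_i^t\w_i$.

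By Lemma \ref{strict}, $t-H-|\pi(Z)|^2$ is a sum of squares on $\T^d$ for a suitable $\pi$. Lemma \ref{eventual} with $\mathcal C=\Co$ now gives $\|Z^Nf\|_{\SA}\le1$ for all large $N$. The reverse inequality holds because $\|Z^Nf\|_\infty=1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Agler} J. Agler, \emph{On the representation of certain holomorphic functions defined on a polydisc}, Oper. Theory Adv. Appl. \textbf{48} (1990), 47--66.

\bibitem{Ando} T. And\^o, \emph{On a pair of commutative contractions}, Acta Sci. Math. (Szeged) \textbf{24} (1963), 88--90.

\bibitem{ABG} M. F. Atiyah, R. Bott, and L. G\aa rding, \emph{Lacunas for hyperbolic differential operators with constant coefficients I}, Acta Math. \textbf{124} (1970), 109--189.

\bibitem{BKV} J. A. Ball and D. S. Kaliuzhnyi-Verbovetskyi, \emph{Rational Cayley inner Herglotz--Agler functions: positive-kernel decompositions and transfer-function realizations}, Linear Algebra Appl. \textbf{456} (2014), 138--156.

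\bibitem{BKPS} K. Bickel, G. Knese, J. E. Pascoe, and A. Sola, \emph{Local theory of stable polynomials and bounded rational functions of several variables}, arXiv:2109.07507.

\bibitem{BKPS2} K. Bickel, G. Knese, J. E. Pascoe, and A. Sola, \emph{Stable polynomials and admissible numerators in product domains}, arXiv:2406.13014.

\bibitem{CW} B. J. Cole and J. Wermer, \emph{Ando's theorem and sums of squares}, Indiana Univ. Math. J. \textbf{48} (1999), 767--791.

\bibitem{Darl} S. Darlington, \emph{Synthesis of reactance 4-poles which produce prescribed insertion loss characteristics}, J. Math. and Phys. \textbf{18} (1939), 257--353.

\bibitem{GKVW} A. Grinshpan, D. S. Kaliuzhnyi-Verbovetskyi, V. Vinnikov, and H. J. Woerdeman, \emph{Matrix-valued Hermitian Positivstellensatz, lurking contractions, and contractive determinantal representations of stable polynomials}, Oper. Theory Adv. Appl. \textbf{255} (2016), 123--136.

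\bibitem{GKW} A. Grinshpan, D. S. Kaliuzhnyi-Verbovetskyi, and H. J. Woerdeman, \emph{Norm-constrained determinantal representations of multivariable polynomials}, Complex Anal. Oper. Theory \textbf{7} (2013), 635--654.

\bibitem{Hilbert} D. Hilbert, \emph{\"Uber die Darstellung definiter Formen als Summe von Formenquadraten}, Math. Ann. \textbf{32} (1888), 342--350.

\bibitem{K11} G. Knese, \emph{Rational inner functions in the Schur--Agler class of the polydisk}, Publ. Mat. \textbf{55} (2011), 343--357.

\bibitem{K15} G. Knese, \emph{Integrability and regularity of rational functions}, Proc. Lond. Math. Soc. (3) \textbf{111} (2015), 1261--1306.

\bibitem{KKummert} G. Knese, \emph{Kummert's approach to realization on the bidisk}, Indiana Univ. Math. J. \textbf{70} (2021), 2369--2403.

\bibitem{Ksurvey} G. Knese, \emph{Rational inner functions on the polydisk --- a survey}, arXiv:2409.14604.

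\bibitem{Kummert} A. Kummert, \emph{Synthesis of two-dimensional lossless $m$-ports with prescribed scattering matrix}, Circuits Systems Signal Process. \textbf{8} (1989), 97--119.

\bibitem{Motzkin} T. S. Motzkin, \emph{The arithmetic-geometric inequality}, in: Inequalities (O. Shisha, ed.), Academic Press, New York, 1967, 205--224.

\bibitem{Rudin} W. Rudin, \emph{The extension problem for positive-definite functions}, Illinois J. Math. \textbf{7} (1963), 532--539.

\bibitem{Sch} C. Scheiderer, \emph{Sums of squares on real algebraic curves}, Math. Z. \textbf{245} (2003), 725--760.

\bibitem{Var} N. Th. Varopoulos, \emph{On an inequality of von Neumann and an application of the metric theory of tensor products to operators theory}, J. Funct. Anal. \textbf{16} (1974), 83--100.

\end{thebibliography}

\end{document}
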